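\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{Def}{Definition}
\theoremstyle{remark}
\newtheorem*{rmk}{Remark}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\tr}{tr}
\newcommand{\R}{\mathbb{R}}
\newcommand{\En}{\mathcal{E}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\begin{document}

\title{A short proof of the radius pinching estimate for stable CMC spheres
in asymptotically flat 3-manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of Ma's radius pinching theorem. If
$g_{ij}=\delta_{ij}+h_{ij}$ has non-zero mass, $h_{ij}=O_2(r^{-1})$ and
$R=O(r^{-3-\tau})$, then for stable CMC spheres enclosing larger and larger
compact sets the ratio of the inner to the outer radius tends to $1$. The
proof uses integration by parts and the Euclidean isoperimetric inequality. It
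needs no pointwise curvature estimate, no blow-down limit, no harmonic map
analysis and no sign condition on the scalar curvature. It requires two
derivatives of the metric instead of four, and it gives a rate of convergence.
\end{abstract}

\section{Introduction}

Spheres of constant mean curvature (CMC) give a geometric way to locate the
center of an isolated gravitating system. Huisken and Yau \cite{HY} foliated
the end of an asymptotically Schwarzschild manifold of positive mass by stable
CMC spheres. They showed that the leaves are unique among the stable CMC
spheres which are not too far off center. Conditions of this kind compare the
inner and outer radii
\[
r_0=\min_{\Sigma}|x|,\qquad r_1=\max_{\Sigma}|x|
\]
of a sphere $\Sigma$. Qing and Tian \cite{QT} showed that no such condition is
needed in the asymptotically Schwarzschild case. For more general asymptotics,
Huang \cite{Huang}, Ma \cite{Ma11} and Nerz \cite{Nerz} proved uniqueness under
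various radius conditions. In \cite{Ma}, Ma proved that $r_1\le Cr_0$ holds
automatically when the metric decays at the rate $1$ and the mass is not zero.
Building on \cite{QT}, his proof derives pointwise curvature estimates from
Simons' identity, blows the surface down at three scales, and studies the Gauss
map on the intermediate region as an almost harmonic map on a long cylinder.

Later Eichmair and Koerber \cite{EK} found a shorter argument for complete
manifolds of non-negative scalar curvature, valid for all decay rates greater
than $\frac12$. It rests on curvature estimates, which they sharpen by means of
the Hawking mass bound that Huisken and Ilmanen \cite{HI} obtained from the weak
inverse mean curvature flow. When the scalar curvature may change sign they
assume a radius condition, so their results do not include Ma's. The purpose of
this paper is to prove Ma's theorem in full by elementary integral estimates.
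We do not treat decay rates below $1$.

\begin{Def}
Let $k\ge2$ and $\tau>0$. A Riemannian 3-manifold $(M,g)$ is
$C^k_{1,\tau}$-asymptotically flat (AF) if the complement of a compact set $K'$
is identified with $\{x\in\R^3:|x|>1\}$ in such a way that
$h_{ij}=g_{ij}-\delta_{ij}$ and the scalar curvature $R$ satisfy
\[
\partial^l h_{ij}=O(|x|^{-1-l})\quad(0\le l\le k),\qquad R=O(|x|^{-3-\tau}).
\]
\end{Def}

We work almost entirely in the Euclidean metric. The outward unit normal $\nu$,
the second fundamental form $A=d\nu$, the mean curvature $H=\tr A$, the measure
$d\mu$, and all norms, areas and balls are therefore Euclidean unless they carry
a subscript $g$. Balls are open, $B_r=B_r(0)$, and repeated indices are summed.
The mass (see \cite{Bartnik}) is
\begin{equation}\label{mass}
m=\frac1{16\pi}\lim_{r\to\infty}\int_{\partial B_r}\ip U\nu\,d\mu,
\qquad U_j=\partial_ih_{ij}-\partial_jh_{ii}.
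\end{equation}
A CMC sphere is an embedded sphere $\Sigma$ with $H_g$ constant. It is stable if
\begin{equation}\label{stable}
\int_\Sigma\big(|A_g|_g^2+Ric(\nu_g,\nu_g)\big)u^2\,d\mu_g
\le\int_\Sigma|du|_g^2\,d\mu_g
\quad\text{whenever}\quad\int_\Sigma u\,d\mu_g=0.
\end{equation}

We prove the following theorem. Since $\tau$ can always be decreased, it is no
restriction to assume $\tau\le\frac12$.

\begin{thm}\label{main}
Let $(M,g)$ be $C^2_{1,\tau}$-AF with $0<\tau\le\frac12$ and $m\ne0$. There are
a compact set $\tilde K\supset K'$ and a constant $C$ such that every stable CMC
sphere $\Sigma$ separating $\tilde K$ from infinity satisfies
\[
r_1\le2r_0\qquad\text{and}\qquad
0\le1-\frac{r_0}{r_1}\le Cr_0^{-\tau/2}.
\]
In particular, if stable CMC spheres $\Sigma_n$ separate $K'$ from infinity and
$r_0(\Sigma_n)\to\infty$, then $r_0(\Sigma_n)/r_1(\Sigma_n)\to1$.
\end{thm}

\begin{rmk}
This contains Theorem 1.1 of \cite{Ma}, which assumes that the manifold is
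$C^4_{1,\tau}$-AF and gives no rate. As in \cite{Ma}, stability is used only
once, in Lemma \ref{L2}.
\end{rmk}

The interest of the estimate is that it removes the radius condition from the
known uniqueness theorems. We quote one of them, \cite[Theorems 5.1--5.3]{Nerz},
in the form given in \cite[Theorem 1]{EK}. It plays no part in the proof of
Theorem \ref{main}.

\paragraph{Nerz's theorem.}
Let $(M,g)$ be complete, connected and $C^2_{1,\tau}$-AF with $m\neq0$. The
complement of a compact set has a foliation by CMC spheres with the following
property. For each $\delta>0$, every stable CMC sphere which encloses a
sufficiently large compact set, depending on $\delta$, and satisfies
$r_0>\delta|\Sigma|_g^{1/2}$ is a leaf.

\medskip
In this way we recover the uniqueness result of \cite{Ma}.

\begin{cor}\label{unique}
Under the same assumptions on $(M,g)$, every stable CMC sphere separating a
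sufficiently large compact set from infinity is a leaf of Nerz's foliation.
\end{cor}

We now outline the proof and say where its ingredients come from. The main
object is the map
\[
N=\nu-\tfrac12H_g\,x:\Sigma\to\R^3 .
\]
On a round sphere of mean curvature $H_g$ this map is constant, and it vanishes
exactly when the sphere is centered at the origin. So we show that $N$ is close
to a constant vector $c$, and then that $c$ is small.

In Section 2 we show that $\int|dN|^2$ is small. This step is standard. It uses
Simon's monotonicity formula \cite{Simon} and the test functions of Hersch
\cite{Hersch}, as in \cite{CY,HY}. In Section 3 we apply the same monotonicity
formula to superlevel sets and obtain a Poincar\'e inequality. The argument is
modeled on Simon's proof of the Sobolev inequality for surfaces, recorded in
\cite{Topping}.

The difficulty is that the error terms involve $\int|x|^{-1}|dN|$, and the
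Cauchy--Schwarz inequality loses the uncontrolled factor
$\sqrt{\log(r_1/r_0)}$. We overcome this in Section 4. By Minkowski's formula,
the energy of $N$ outside a ball is essentially a multiple of the volume
enclosed by $N$. The isoperimetric inequality then forces the energy to decay
like a power of the radius. This is the new step, and it replaces the
blow-down and harmonic map analysis of \cite{QT,Ma}. Its tools are classical:
compare the use of isoperimetric inequalities by Wente \cite{Wente} and Parker
\cite{Parker}, and Widman's hole-filling \cite{Widman}.

In Section 5 we evaluate $\int(H-H_g)\nu\,d\mu$ on the whole surface at once and
find that $mc$ is small. This integral goes back to \cite{HY,QT}. Its reduction
to the mass and center of mass integrands follows \cite[Section 5]{Ma}; see also
\cite{Huang,EK}. We include all the computations.

\section{Integral curvature estimates}

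From now on $(M,g)$ is as in Theorem \ref{main}, and $\Sigma$ is a stable CMC
sphere separating $K'$ from infinity. We view it as a surface in $\R^3$ which
encloses the origin. We assume that $r_0$ exceeds a large constant. This
constant, and those written as $C$ or $O(\cdot)$, do not depend on $\Sigma$.
We omit the Euclidean area and length elements when no confusion can arise. Put
\[
\lambda=\tfrac12H_g,\qquad N=\nu-\lambda x,\qquad
E=dN=A-\lambda I,\qquad f=\tr E=H-H_g,
\]
where $I$ is the identity of $T\Sigma$. The sign of $\lambda$ will not matter.

The first lemma holds for any closed embedded surface in $\R^3$.

\begin{lem}\label{mono}
For all $y\in\R^3$ and $s>0$,
\begin{equation}\label{area}
|\Sigma\cap B_s(y)|\le\frac{s^2}4\int_\Sigma H^2 .
\end{equation}
If $D\subset\Sigma$ is a compact region with smooth boundary and
$y\in D\setminus\partial D$, then
\begin{equation}\label{density}
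2\pi\le\frac18\int_DH^2+\int_{\partial D}\frac1{|x-y|}.
\end{equation}
\end{lem}

\begin{proof}
Consider the Lipschitz vector field $X=(x-y)/\max(|x-y|,s)^2$. If $\eta$ is the
outward conormal of $D$, the divergence theorem gives
\[
\int_D\big(\dv_\Sigma X-H\ip X\nu\big)=\int_{\partial D}\ip X\eta .
\]
In $B_s(y)$ we have $\dv_\Sigma X=2/s^2$ and $|X|\le1/s$. Almost everywhere
outside $B_s(y)$ we have $\dv_\Sigma X=2\ip X\nu^2$, so there the integrand is at
least $-H^2/8$. Hence
\[
\int_{D\cap B_s(y)}\Big(\frac2{s^2}-\frac{|H|}s\Big)
\le\frac18\int_{D\setminus B_s(y)}H^2+\int_{\partial D}\frac1{|x-y|}.
\]
For \eqref{area}, take $D=\Sigma$ and use $|H|/s\le1/s^2+H^2/4$. For
\eqref{density}, let $s\to0$.
\end{proof}

Next we compare the two metrics. Let $e_1,e_2$ be a Euclidean orthonormal basis
of $T_x\Sigma$, and let Greek indices refer to it. If $\Gamma^k_{ij}$ are the
Christoffel symbols of $g$, then
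\begin{equation}\label{Ag}
A_g(e_\alpha,e_\beta)=(g^{ij}\nu_i\nu_j)^{-1/2}
\big(A_{\alpha\beta}-\nu_k\Gamma^k_{ij}e_\alpha^ie_\beta^j\big).
\end{equation}
Here $(g^{ij}\nu_i\nu_j)^{-1/2}=1+\frac12h(\nu,\nu)+O(|x|^{-2})$ and
$2\Gamma^k_{ij}=\partial_ih_{jk}+\partial_jh_{ik}-\partial_kh_{ij}+O(|x|^{-3})$.
The inverse of the induced metric is
$\delta_{\alpha\beta}-h_{\alpha\beta}+O(|x|^{-2})$. Taking the trace of
\eqref{Ag}, we obtain
\begin{equation}\label{f}
\begin{split}
f={}&h_{\alpha\beta}A_{\alpha\beta}-\tfrac12Hh(\nu,\nu)
+(\partial_{e_\alpha}h)(e_\alpha,\nu)-\tfrac12(\partial_\nu h)(e_\alpha,e_\alpha)\\
&+O(|x|^{-3}+|x|^{-2}|A|).
\end{split}
\end{equation}
Taking its norm and using $2|x|^{-2}|A|\le|x|^{-1}|A|^2+|x|^{-3}$, we obtain
\begin{equation}\label{A2}
|A_g|_g^2\,d\mu_g=\big(|A|^2+O(|x|^{-1}|A|^2+|x|^{-3})\big)\,d\mu .
\end{equation}

\begin{lem}\label{L2}
We have $\int_\Sigma|A|^2\le8\pi+Cr_0^{-1}$. Moreover,
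\begin{align}
\int_{\Sigma\setminus B_r}f^2&\le Cr^{-2}\qquad(r\ge r_0),\label{fL2}\\
\int_\Sigma|E|^2&\le Cr_0^{-1},\label{EL2}\\
\lambda^2|\Sigma|&=4\pi+O(r_0^{-1}).\label{lambda}
\end{align}
\end{lem}

\begin{proof}
By uniformization and Hersch's lemma \cite{Hersch} (see also \cite{LY}), there
is a conformal diffeomorphism $\psi:(\Sigma,g)\to S^2\subset\R^3$ with
$\int_\Sigma\psi\,d\mu_g=0$. Its energy $\int|d\psi|_g^2\,d\mu_g$ equals $8\pi$.
Summing \eqref{stable} over the three components of $\psi$ gives
\[
\int_\Sigma\big(|A_g|_g^2+Ric(\nu_g,\nu_g)\big)\,d\mu_g\le8\pi .
\]
Applying \eqref{area} on dyadic annuli and using $H^2\le2|A|^2$, we find
$\int_\Sigma|x|^{-3}\le Cr_0^{-1}\int_\Sigma|A|^2$. Since $Ric=O(|x|^{-3})$, it
follows from \eqref{A2} that $(1-Cr_0^{-1})\int_\Sigma|A|^2\le8\pi$. This is the
first claim.

Now \eqref{area} reads $|\Sigma\cap B_s(y)|\le Cs^2$. Summing over dyadic annuli
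once more, we get, for all $y\in\R^3$ and $s>0$,
\begin{equation}\label{powers}
\begin{aligned}
\int_{\Sigma\cap B_s(y)}|x-y|^{-a}&\le C(a)s^{2-a}&&(0\le a<2),\\
\int_{\Sigma\setminus B_s(y)}|x-y|^{-a}&\le C(a)s^{2-a}&&(a>2).
\end{aligned}
\end{equation}
By \eqref{f}, $f^2\le C(|x|^{-4}+|x|^{-2}|A|^2)$, so \eqref{fL2} follows.

Let $\mathring A$ be the trace-free part of $A$. Then
\[
|\mathring A|^2=\tfrac12|A|^2-\det A,\qquad
|E|^2=|\mathring A|^2+\tfrac12f^2,\qquad
H^2=4\det A+2|\mathring A|^2 .
\]
By Gauss--Bonnet, $\int_\Sigma\det A=4\pi$. The three identities give in turn
$\int_\Sigma|\mathring A|^2\le Cr_0^{-1}$, then \eqref{EL2}, and then
$\int_\Sigma H^2=16\pi+O(r_0^{-1})$. The last of these implies \eqref{lambda},
because $\|H-2\lambda\|_{L^2}=\|f\|_{L^2}\le Cr_0^{-1}$.
\end{proof}

\section{Poincar\'e inequality}

For a smooth function $u$ on $\Sigma$, let $\bar u$ be a median of $u$. This
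means that each of the sets $\{u>\bar u\}$ and $\{u<\bar u\}$ has area at most
$|\Sigma|/2$.

\begin{lem}\label{poincare}
For every $y\in\Sigma$,
\[
|u(y)-\bar u|\le\int_\Sigma\frac{|\nabla u(x)|}{|x-y|}\,d\mu(x).
\]
\end{lem}

\begin{proof}
Replacing $u$ by $-u$ if necessary, we may assume $u(y)>\bar u$. Let
$t\in(\bar u,u(y))$ be a regular value of $u$ and put $D=\{u\ge t\}$. Then
$|D|\le|\Sigma|/2$, so by \eqref{fL2} and \eqref{lambda},
\[
\|H\|_{L^2(D)}\le2|\lambda||D|^{1/2}+\|f\|_{L^2}
\le\sqrt{8\pi}+Cr_0^{-1}\le\sqrt{12\pi}.
\]
Therefore \eqref{density} gives $\int_{\{u=t\}}|x-y|^{-1}\ge\pi/2>1$. By Sard's
theorem this holds for almost every $t\in(\bar u,u(y))$. Integrate in $t$ and
use the coarea formula.
\end{proof}

\begin{cor}\label{size}
We have $C^{-1}\le|\lambda|r_1\le C$. In particular $|N|\le C$.
\end{cor}

\begin{proof}
By \eqref{powers}, $\int_\Sigma|x-y|^{-1}\le Cs+|\Sigma|/s$. Take
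$s=|\Sigma|^{1/2}$. Lemma \ref{poincare} shows that each coordinate function has
oscillation at most $C|\Sigma|^{1/2}$ on $\Sigma$. Each of them vanishes
somewhere on $\Sigma$, because $\Sigma$ encloses the origin. So
$r_1^2\le C|\Sigma|$. Conversely $|\Sigma|\le Cr_1^2$ by \eqref{powers}. Now use
\eqref{lambda}.
\end{proof}

\begin{cor}\label{hardy}
For $0<\sigma<1$,
\[
\int_\Sigma|x|^{\sigma-2}|u-\bar u|\le C(\sigma)\int_\Sigma|x|^{\sigma-1}|\nabla u|.
\]
\end{cor}

\begin{proof}
By Lemma \ref{poincare} and Fubini's theorem, it suffices to show that
\[
\int_\Sigma\frac{|y|^{\sigma-2}}{|x-y|}\,d\mu(y)\le C(\sigma)|x|^{\sigma-1}
\qquad(x\in\Sigma).
\]
On the three regions $|y|<|x|/2$, $|x|/2\le|y|<2|x|$ and $|y|\ge2|x|$, the
integrand is at most $2|x|^{-1}|y|^{\sigma-2}$, $4|x|^{\sigma-2}|x-y|^{-1}$ and
$2|y|^{\sigma-3}$ respectively. The second region lies in $B_{3|x|}(x)$. So
\eqref{powers} gives the required bound on each region.
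\end{proof}

\section{Energy decay}

In this section we estimate
\[
\En(r)=\int_{\Sigma\setminus B_r}|E|^2 .
\]
Let $\omega=z_1\,dz_2\wedge dz_3+z_2\,dz_3\wedge dz_1+z_3\,dz_1\wedge dz_2$, so
that $d\omega$ is three times the volume form of $\R^3$. We use the classical
isoperimetric inequality in the following form. If $S$ is a closed oriented
surface and $F:S\to\R^3$ is Lipschitz, then
\begin{equation}\label{iso}
\Big|\int_SF^*\omega\Big|\le C\operatorname{Area}(F)^{3/2},
\end{equation}
where $C$ is universal and area is counted with multiplicity. Indeed, the cycle
$F_\#S$ bounds an integral 3-current of mass at most
$C\operatorname{Area}(F)^{3/2}$; see \cite[4.2.10]{Federer}.

\begin{lem}\label{volume}
Let $D\subset\Sigma$ be a compact region with smooth boundary, and let
$\ell=\int_{\partial D}|E|$. Then
\[
\Big|\int_D\ip N\nu\det E\Big|\le C\Big(\int_D|E|^2+\ell^2\Big)^{3/2}+C\ell^2 .
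\]
\end{lem}

\begin{proof}
If $e_1\times e_2=\nu$, then $dN(e_1)\times dN(e_2)=(\det E)\nu$. Thus
$N^*\omega=\ip N\nu\det E\,d\mu$, and the area of $N|_D$ is
$\int_D|\det E|\le\int_D|E|^2$.

The map $N$ sends the components of $\partial D$ to closed curves of lengths
$\ell_i$, with $\sum\ell_i\le\ell$. Glue an abstract disk to each component.
Extend $N$ over this disk as the cone over the image curve, with vertex at a
point of that curve. This gives a Lipschitz map $F$ on a closed oriented
surface. The cones have total area at most $\sum\ell_i^2\le\ell^2$. They lie in
a fixed ball because $|N|\le C$, so they contribute at most $C\ell^2$ in
absolute value to $\int F^*\omega$. Now apply \eqref{iso}.
\end{proof}

The next lemma relates this volume to the energy.

\begin{lem}\label{mink}
For every region $D\subset\Sigma$,
\begin{equation}\label{identity}
\begin{split}
\int_D|E|^2={}&-2\int_D\ip N\nu\det E\\
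&+\int_Df^2-\lambda\int_\Sigma f\ip N\nu
+2\lambda\int_{\Sigma\setminus D}\ip x\nu\det E .
\end{split}
\end{equation}
\end{lem}

\begin{proof}
The symmetric tensor $P=fI-E=(H-\lambda)I-A$ is divergence free by the Codazzi
equation. It satisfies $\tr P=f$ and $\ip PE=f^2-|E|^2=2\det E$. For the
tangential part $x^\top$ of the position vector we have
\[
\nabla x^\top=I-\ip x\nu A=\ip N\nu I-\ip x\nu E .
\]
Integrating $\dv_\Sigma(Px^\top)=\ip P{\nabla x^\top}$ over $\Sigma$, we get a
form of Minkowski's formula:
\begin{equation}\label{minkowski}
2\int_\Sigma\ip x\nu\det E=\int_\Sigma f\ip N\nu .
\end{equation}
On the other hand $\ip N\nu+\lambda\ip x\nu=1$, so
\[
|E|^2=f^2-2\det E=f^2-2\ip N\nu\det E-2\lambda\ip x\nu\det E .
\]
Integrate this over $D$. In the last term write
$\int_D=\int_\Sigma-\int_{\Sigma\setminus D}$ and use \eqref{minkowski}.
\end{proof}

\begin{lem}\label{decay}
There is $\theta\in(0,1)$, independent of $\Sigma$, such that
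\[
\En(4^kr_0)\le C\theta^kr_0^{-1}\qquad(k=0,1,2,\dots).
\]
\end{lem}

\begin{proof}
Let $r_0\le r\le\sqrt{r_0r_1}$. By the coarea formula and Sard's theorem, the
function $|x|$ on $\Sigma$ has a regular value $t\in(r,2r)$ with
\[
\ell:=\int_{\Sigma\cap\partial B_t}|E|
\le\frac1r\int_{\Sigma\cap(B_{2r}\setminus B_r)}|E| .
\]
Since $|\Sigma\cap B_{2r}|\le Cr^2$, the Cauchy--Schwarz inequality gives
\begin{equation}\label{slice}
\ell^2\le C\big(\En(r)-\En(2r)\big).
\end{equation}
We apply \eqref{identity} to $D=\Sigma\setminus B_t$, which may be empty or
disconnected. The left side is $\En(t)$. By \eqref{EL2} and \eqref{slice},
$\En(t)+\ell^2\le Cr_0^{-1}$. As $r_0$ is large, Lemma \ref{volume} bounds the
first term on the right by
\[
Cr_0^{-1/2}\big(\En(t)+\ell^2\big)+C\ell^2\le\tfrac12\En(t)+C\ell^2 .
\]
For the other three terms we use \eqref{fL2}, \eqref{EL2}, the area bound and
Corollary \ref{size}:
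\begin{align*}
\int_Df^2&\le\frac C{r^2},\\
\Big|\lambda\int_\Sigma f\ip N\nu\Big|
&\le\frac C{r_1}\Big(r\|f\|_{L^2(\Sigma\cap B_r)}
+r_1\|f\|_{L^2(\Sigma\setminus B_r)}\Big)\le\frac{Cr}{r_0r_1}+\frac Cr,\\
\Big|2\lambda\int_{\Sigma\cap B_t}\ip x\nu\det E\Big|
&\le\frac{Cr}{r_1}\int_\Sigma|E|^2\le\frac{Cr}{r_0r_1}.
\end{align*}
All three are at most $C/r$, because $r^2\le r_0r_1$. Together with
\eqref{slice}, this gives
\[
\En(2r)\le\En(t)\le C_1\big(\En(r)-\En(2r)\big)+C/r,
\]
where we may assume $C_1\ge2$. With $\theta=C_1/(1+C_1)\in[\frac23,1)$, we
conclude that
\[
\En(2r)\le\theta\En(r)+C/r\qquad\text{for }r_0\le r\le\sqrt{r_0r_1}.
\]
If $4^kr_0>r_1$, then $\En(4^kr_0)=0$. Otherwise $2^kr_0\le\sqrt{r_0r_1}$, and
we can iterate $k$ times, starting from \eqref{EL2}:
\[
\En(4^kr_0)\le\En(2^kr_0)
\le\theta^k\En(r_0)+\frac C{r_0}\sum_{j=0}^{k-1}\theta^{k-1-j}2^{-j}
\le\frac{C\theta^k}{r_0}.\qedhere
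\]
\end{proof}

\begin{cor}\label{errors}
Let $c=(\bar N_1,\bar N_2,\bar N_3)\in\R^3$. Then
\[
\int_\Sigma|x|^{-1}|E|+\int_\Sigma|x|^{-2}|N-c|\le Cr_0^{-1/2}.
\]
\end{cor}

\begin{proof}
Fix $\sigma\in(0,1)$ with $4^\sigma\theta^{1/2}<1$. Multiply both integrands by
$(|x|/r_0)^\sigma\ge1$ and apply Corollary \ref{hardy} to the components of $N$.
Then use the Cauchy--Schwarz inequality and the area bound on each annulus
$4^kr_0\le|x|<4^{k+1}r_0$. This bounds the left side by
\[
C\int_\Sigma\Big(\frac{|x|}{r_0}\Big)^{\sigma}\frac{|E|}{|x|}
\le C\sum_{k=0}^\infty4^{k\sigma}\En(4^kr_0)^{1/2}\le Cr_0^{-1/2}.\qedhere
\]
\end{proof}

\section{Mass integral}

In this section we show that $c$ is small and finish the proof. The mass
enters here for the first time.

\begin{lem}\label{center}
We have $|c|\le Cr_0^{-\tau}$.
\end{lem}

\begin{proof}
Let $Y$ be the tangential part of the vector $(h_{ij}\nu_j)_i$, and let $U$ be
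as in \eqref{mass}. Then
\begin{align*}
\dv_\Sigma Y&=(\partial_{e_\alpha}h)(e_\alpha,\nu)
+h_{\alpha\beta}A_{\alpha\beta}-Hh(\nu,\nu),\\
\ip U\nu&=(\partial_{e_\alpha}h)(e_\alpha,\nu)-(\partial_\nu h)(e_\alpha,e_\alpha).
\end{align*}
So \eqref{f} can be written as
\[
2f=\ip U\nu+\dv_\Sigma Y+h_{\alpha\beta}A_{\alpha\beta}+O(|x|^{-3}+|x|^{-2}|A|).
\]
We multiply by $\nu$ and integrate. On a closed surface
$\int_\Sigma H\nu=\int_\Sigma\nu=0$, and $H_g$ is constant, so
$\int_\Sigma f\nu=0$. Also $\int_\Sigma(\dv_\Sigma Y)\nu=-\int_\Sigma AY$. The
error term integrates to $O(r_0^{-1})$, by \eqref{powers} and
$\int_\Sigma|A|^2\le C$. Thus
\[
\int_\Sigma\big(\ip U\nu\,\nu-AY+h_{\alpha\beta}A_{\alpha\beta}\,\nu\big)=O(r_0^{-1}).
\]
In the first term replace the vector factor $\nu$ by $c+\lambda x+(N-c)$. In the
other two replace $A$ by $\lambda I+E$. Since $|U|\le C|x|^{-2}$ and
$|h|\le C|x|^{-1}$, Corollary \ref{errors} controls the terms containing $N-c$
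or $E$. What remains is
\begin{equation}\label{balance}
c\int_\Sigma\ip U\nu
+\lambda\int_\Sigma\big(\ip U\nu\,x-Y+h_{\alpha\alpha}\nu\big)=O(r_0^{-1/2}).
\end{equation}

We evaluate both integrals by the divergence theorem in $\R^3$. The
linearization of the scalar curvature gives
\[
\dv U=R+O(|x|^{-4})=O(|x|^{-3-\tau}).
\]
Integrating over the exterior of $\Sigma$, we get
\[
\int_\Sigma\ip U\nu=16\pi m+O(r_0^{-\tau}).
\]
The $k$-th component of $-Y+h_{\alpha\alpha}\nu$ is $-h_{kj}\nu_j+h_{ii}\nu_k$.
So the $k$-th component of the second integrand in \eqref{balance} is
$\ip{Z^k}\nu$, where
\[
Z^k_j=x_kU_j-h_{kj}+h_{ii}\delta_{kj},\qquad
\dv Z^k=x_k\dv U=O(|x|^{-2-\tau}).
\]
Integrating over the region between $\partial B_2$ and $\Sigma$, which lies in
$B_{r_1}$, we get $|\int_\Sigma\ip{Z^k}\nu|\le Cr_1^{1-\tau}$. Since
$|\lambda|\le C/r_1$, the second term of \eqref{balance} is $O(r_1^{-\tau})$.
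Recalling that $\tau\le\frac12$, we arrive at
\[
\big(16\pi m+O(r_0^{-\tau})\big)\,c=O(r_0^{-\tau}).
\]
As $m\ne0$ and $r_0$ is large, the lemma follows.
\end{proof}

\paragraph{Proof of Theorem \ref{main}.}
By Lemma \ref{center}, Corollary \ref{errors} and $|\Sigma|\le Cr_1^2$,
\[
\int_\Sigma|N|\le|c||\Sigma|+r_1^2\int_\Sigma|x|^{-2}|N-c|\le Cr_1^2r_0^{-\tau}.
\]
The function $u=|x|^2$ on $\Sigma$ has gradient $2x^\top=-2N^\top/\lambda$, so
$|\nabla u|\le Cr_1|N|$ by Corollary \ref{size}. Its oscillation is
$r_1^2-r_0^2$. We apply Lemma \ref{poincare} and split the integral at
$|x-y|=s$, using $|N|\le C$ and \eqref{powers} on the inner part:
\[
r_1^2-r_0^2\le Cr_1\sup_{y\in\Sigma}\int_\Sigma\frac{|N(x)|}{|x-y|}\,d\mu(x)
\le Cr_1\Big(s+\frac{r_1^2r_0^{-\tau}}s\Big).
\]
The choice $s=r_1r_0^{-\tau/2}$ gives
\[
0\le1-\frac{r_0}{r_1}\le1-\frac{r_0^2}{r_1^2}\le Cr_0^{-\tau/2}.
\]
Finally choose $\rho$ so large that, for $r_0\ge\rho$, all the estimates above
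hold and the right side is at most $\frac12$. The theorem holds with
$\tilde K=K'\cup\{|x|\le\rho\}$. \qed

\paragraph{Proof of Corollary \ref{unique}.}
By the area bound and Theorem \ref{main},
$|\Sigma|_g\le Cr_1^2\le4Cr_0^2$. So Nerz's theorem applies with a fixed
$\delta>0$. \qed

\end{document}
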